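\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gq}{\mathfrak{q}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
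\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Split primes in free pro-$p$ extensions]{On the finiteness of the set of completely split primes in a free pro-$p$ extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that only finitely many primes of a number field $K$ split completely in a Galois extension whose group is a non-abelian free pro-$p$ group. This answers a question of Hajir and Maire. More generally, if the Galois group is a pro-$p$ group of deficiency at least $2$, then each of its conjugacy classes is the Frobenius class of at most $[K:\Q]^3$ primes. In contrast, we realise every free nilpotent pro-$p$ group of finite rank by an extension with infinitely many completely split primes. Finally, assuming the algebraic independence of $p$-adic logarithms, we find the optimal bound for the number of residue characteristics of the split primes.
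\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}

Let $p$ be a prime and let $K$ be a number field of degree $d$, with $r_1$ real and $r_2$ complex places. Given a Galois extension $L/K$, denote by $\Sigma(L/K)$ the set of prime numbers $q\neq p$ lying below some prime of $K$ which splits completely in $L$.

When $L/K$ is infinite, the completely split primes of $K$ have density zero, but there may be infinitely many of them. For instance, all inert primes $q\ne p$ of an imaginary quadratic field split completely in its anticyclotomic $\Z_p$-extension. This phenomenon is behind Iwasawa's examples \cite{iwasawa} of positive $\mu$-invariants. For unramified extensions the problem was raised by Ihara \cite{ihara}, and Hajir, Maire and Ramakrishna \cite{HMR} obtained infinite towers with infinitely many split primes as quotients of Golod--Shafarevich towers.

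Hajir and Maire \cite{HM} extended Iwasawa's construction to certain uniform pro-$p$ groups, which they realised as quotients of free pro-$p$ Galois groups. In \cite[\S4.3]{HM} they also produce free pro-$p$ extensions in which some primes split completely, and they leave open whether infinitely many primes can do so. Rank $1$ is the case of $\Z_p$-extensions. In every higher rank the answer is negative.

\begin{theoremletter}\label{thmA}
If $\Gal(L/K)$ is a non-abelian free pro-$p$ group, then only finitely many primes of $K$ split completely in $L$. More precisely, $\#\Sigma(L/K)\leqslant d(d-1)$.
\end{theoremletter}

The bound involves neither $p$ nor the discriminant of $K$. Theorem~\ref{thmA} is a special case of a statement about all the fibres of the Artin map. We say that a pro-$p$ group has \emph{deficiency at least $r$} if, for some integer $n$, it has a pro-$p$ presentation with $n$ generators and at most $n-r$ relations. For $g\in\Gal(L/K)$, let $\Sigma_g(L/K)$ be the set of prime numbers $q\ne p$ lying below some prime of $K$ which is unramified in $L$ and whose Frobenius class contains $g$. Thus $\Sigma_1(L/K)=\Sigma(L/K)$.

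\begin{theoremletter}\label{thmB}
Suppose that $G=\Gal(L/K)$ is a pro-$p$ group of deficiency at least $2$, or the maximal metabelian quotient of such a group. Let $g\in G$.
\begin{enumerate}
\item If $g$ has finite order, then $\#\Sigma_g(L/K)\leqslant d(d-1)$.
\item In all cases $\#\Sigma_g(L/K)\leqslant d(d-1)+1$. In particular, the class of $g$ is the Frobenius class of at most $d^3$ primes of $K$.
\end{enumerate}
\end{theoremletter}

No assumption is made on the ramification of $L/K$. The theorem applies to Demushkin groups of rank at least $3$. It also applies to the maximal pro-$p$ extension unramified outside a finite set $S$, as soon as the $p$-adic primes in $S$ have total degree greater than $r_1+r_2$ (see Corollary~\ref{cor-GS}). The anticyclotomic $\Z_p$-extension shows that it fails in deficiency $1$.

The closest earlier work is that of Emsalem \cite{emsalem}, who used Waldschmidt's transcendence theorem \cite{waldschmidt} to study the primes which split completely in a $\Z_p$-extension. The principle that all but finitely many of them split for a Galois-theoretic reason is due to him. It does not by itself imply Theorem~\ref{thmA}, because such a reason can exist for the abelianisation of a free group. In fact it can exist for any nilpotent quotient.

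\begin{theoremletter}\label{thmC}
For every prime $p$ and all integers $r,s\geqslant 1$, there are a number field $K$ and a Galois extension $L/K$, unramified outside $p$, such that $\Gal(L/K)$ is the free $s$-step nilpotent pro-$p$ group of rank $r$ and $\Sigma(L/K)$ is infinite.
\end{theoremletter}

As in \cite{HM}, the split primes in Theorem~\ref{thmC} come from an automorphism without fixed points. By working with Lie algebras over $\Q_p$ we avoid the $p$-rationality hypothesis made there.

To prove Theorem~\ref{thmB} we use a family of reducible non-split representations
\[
\begin{pmatrix}(1+X)^{\lambda}& c\\ 0&1\end{pmatrix}:G\to \mathrm{GL}_2(\Z_p[[X]]),
\]
where $\lambda:G\to\Z_p$ is a homomorphism in general position. At $X=\zeta-1$, for a $p$-power root of unity $\zeta$, the cocycle $c$ restricts to an additive character of a number field $M_\zeta$. Its Frobenius values are linear forms in $p$-adic logarithms of algebraic numbers. Although the degree of $M_\zeta$ is unbounded, the coefficients of these forms span a $\bar\Q$-vector space of dimension at most $d$. The theorems of Baker--Brumer and of Roy then bound, in terms of $d$ alone, the number of primes at which the character vanishes without a Galois-theoretic reason. If such a reason existed at a given prime for infinitely many $\zeta$, it would persist along the whole family. We rule this out by a first order computation at $X=0$.

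The exact bound in Theorem~\ref{thmA} can be determined under the weak $p$-adic Schanuel conjecture:
\begin{quote}
(S) \emph{$p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ are algebraically independent.}
\end{quote}
A proof of (S) has recently been announced by OpenAI (see the introduction of \cite{shimizu}). We treat it as a hypothesis, and use it only in part (i) of the next theorem. Recall that $K$ is \emph{$p$-rational} if its maximal pro-$p$ extension unramified outside $p$ has a free Galois group, necessarily of rank $r_2+1$. Examples are the fields $\Q(\mu_{p^n})$ with $p$ odd and regular.

\begin{theoremletter}\label{thmD}
Let $r\geqslant 2$.
\begin{enumerate}
\item Assume \emph{(S)}. If $\Gal(L/K)$ is a pro-$p$ group of deficiency at least $r$, then $\#\Sigma(L/K)\leqslant r_2+1-r$.
\item If $K$ is $p$-rational and $r\leqslant r_2+1$, then $K$ has a free pro-$p$ extension $L$ of rank $r$ with $\#\Sigma(L/K)\geqslant r_2+1-r$.
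\end{enumerate}
\end{theoremletter}

\section{Frobenius values of additive characters}\label{sec:additive}

We fix an embedding $\bar\Q\hookrightarrow\C_p$ and write $\G_E=\Gal(\bar\Q/E)$ for a number field $E\subset\bar\Q$. Primes are always finite, and homomorphisms and cocycles on profinite groups are always continuous. In this section $M$ is a finite Galois extension of $\Q$, with group $\cG$ and class number $h$.

\subsection{The coefficients of an additive character}
An \emph{additive character} of $M$ is a homomorphism $\xi:\G_M\to\C_p$. Its image is a torsion-free abelian pro-$p$ group, so by Local Class Field Theory $\xi$ is unramified outside $p$ and trivial at the real places. For $\tau\in\G_\Q$ we put
\[
\xi^\tau(x)=\xi(\tau x\tau^{-1}).
\]
This defines a right action of $\cG$, and $\xi^\tau(\Frob_w)=\xi(\Frob_{\tau w})$ for every prime $w\nmid p$ of $M$.

\begin{lemma}\label{lem-coeff}
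For every additive character $\xi$ of $M$ there is a unique $a(\xi)=\sum_\sigma a_\sigma\sigma\in\C_p[\cG]$ such that, for all $\alpha\in M^\times$ prime to $p$,
\begin{equation}\label{eq-rec}
\sum_{w\nmid p}\ord_w(\alpha)\,\xi(\Frob_w)=\sum_{\sigma\in\cG}a_\sigma\log_p(\sigma\alpha).
\end{equation}
The map $\xi\mapsto a(\xi)$ is $\C_p$-linear and injective, and $a(\xi^\tau)=a(\xi)\tau$ for all $\tau\in\cG$.
\end{lemma}

\begin{proof}
Composing $-\xi$ with the reciprocity map gives a homomorphism $(\mathcal O_M\otimes\Z_p)^\times\to\C_p$. It is the composite of the logarithm with a $\Q_p$-linear map $M\otimes\Q_p\to\C_p$, and the elements of $\cG$ form a $\C_p$-basis of the space of such maps. This defines $a(\xi)$, and \eqref{eq-rec} is the global reciprocity law. Uniqueness holds because the elements $\alpha$ are dense in $(\mathcal O_M\otimes\Z_p)^\times$.

If $a(\xi)=0$, then $\xi$ factors through the class group of $M$, hence is zero. Finally, the left hand side of \eqref{eq-rec} for $(\xi^\tau,\alpha)$ equals the one for $(\xi,\tau\alpha)$. This gives $a(\xi^\tau)=a(\xi)\tau$.
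\end{proof}

For each prime $w\nmid p$ of $M$, let $D_w\subset\cG$ be its decomposition group, and choose a generator $\pi_w$ of the ideal $w^h$. For $b=\sum_\sigma b_\sigma\sigma\in\C_p[\cG]$ we put
\[
\langle b,w\rangle=\frac1h\sum_{\sigma}b_\sigma\log_p(\sigma\pi_w)\qquad\text{and}\qquad b\cdot w=\sum_\sigma b_\sigma\,[\sigma w],
\]
the latter being a divisor of $M$ with coefficients in $\C_p$. By \eqref{eq-rec},
\begin{equation}\label{eq-frob}
\xi(\Frob_w)=\langle a(\xi),w\rangle.
\end{equation}

\begin{defn}
A prime $w\nmid p$ of $M$ is \emph{degenerate} for $\xi$ if $\sum_{\tau\in D_w}\xi^\tau=0$.
\end{defn}

Evaluating this sum at $\Frob_w$ shows that $\xi(\Frob_w)=0$ whenever $w$ is degenerate. By Lemma~\ref{lem-coeff}, $w$ is degenerate if and only if $a(\xi)\sum_{\tau\in D_w}\tau=0$. Hence
\begin{equation}\label{eq-deg}
w\text{ is degenerate for }\xi\iff \sum_{\tau\in D_w}a_{\sigma\tau}=0\text{ for all }\sigma\in\cG\iff a(\xi)\cdot w=0.
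\end{equation}

\subsection{An application of the theorems of Baker--Brumer and Roy}
Let $U$ be the group of algebraic numbers which are units in $\C_p$, and let $\cL\subset\C_p$ be the $\bar\Q$-vector space spanned by $\log_p(U)$. We will use two results from Transcendence Theory.

\begin{thm}[Baker--Brumer \cite{brumer}]\label{BB}
The $\bar\Q$-linear map $\bar\Q\otimes_\Z U\to\cL$ induced by $\log_p$ is injective.
\end{thm}

\begin{thm}[Roy \cite{roy}]\label{roy}
Let $W$ be a $\C_p$-subspace of $\C_p^n$ such that $W\cap\bar\Q^n=\{0\}$. Then $\dim_{\bar\Q}(W\cap\cL^n)\leqslant n(n-1)$.
\end{thm}

The next proposition is a form of Emsalem's principle for eigenvectors. For us it is essential that the bound does not depend on $M$.

\begin{prop}\label{prop-count}
Suppose that $K\subset M$. Let $\chi:\Gal(M/K)\to\bar\Q^\times$ be a character, and let $\xi$ be an additive character of $M$ such that $\xi^\tau=\chi(\tau)\xi$ for all $\tau\in\Gal(M/K)$. Let $w_1,\dots,w_t$ be primes of $M$ which are not degenerate for $\xi$ and whose residue characteristics are pairwise distinct and different from $p$. Then
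\[
t\leqslant d(d-1)+\dim_{\bar\Q}\sum_{i=1}^t\bar\Q\cdot\xi(\Frob_{w_i}).
\]
\end{prop}

\begin{proof}
We may assume that $t\geqslant1$, so that $\xi\ne0$. Let $z_1,\dots,z_n$ be a basis of the $\bar\Q$-vector space spanned by the coefficients $a_\sigma$ of $a(\xi)$. Lemma~\ref{lem-coeff} gives $a_\sigma=\chi(\tau)a_{\sigma\tau}$ for all $\tau\in\Gal(M/K)$. As this subgroup has index $d$ in $\cG$, we have $n\leqslant d$. Write $a(\xi)=\sum_{j}z_jb_j$ with $b_j\in\bar\Q[\cG]$, and put
\[
y_i=\bigl(\langle b_1,w_i\rangle,\dots,\langle b_n,w_i\rangle\bigr)\in\cL^n\qquad(1\leqslant i\leqslant t).
\]

We claim that the $y_i$ are linearly independent over $\bar\Q$. Suppose that $\sum_i e_iy_i=0$ with $e_i\in\bar\Q$. By Theorem~\ref{BB}, for each $j$ we have
\[
\sum_{i=1}^t\sum_{\sigma\in\cG} e_i\,b_{j,\sigma}\otimes\sigma\pi_{w_i}=0\quad\text{in }\bar\Q\otimes_\Z M^\times.
\]
Taking divisors gives $\sum_i e_i\,b_j\cdot w_i=0$. The terms of this sum are supported above different prime numbers, so $e_i\,b_j\cdot w_i=0$ for all $i$ and $j$. Hence $e_i\,a(\xi)\cdot w_i=0$, and \eqref{eq-deg} gives $e_i=0$. This proves the claim.

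Let $Y\subset\cL^n$ be the $\bar\Q$-span of the $y_i$, and let $f:\C_p^n\to\C_p$ be the linear form with coefficients $z_1,\dots,z_n$. Since the $z_j$ are linearly independent over $\bar\Q$, Theorem~\ref{roy} applies to $\ker(f)$. It gives $\dim_{\bar\Q}(Y\cap\ker f)\leqslant d(d-1)$. By \eqref{eq-frob} we have $f(y_i)=\xi(\Frob_{w_i})$, and the proposition follows from $t=\dim_{\bar\Q}(Y\cap\ker f)+\dim_{\bar\Q}f(Y)$.
\end{proof}

\section{A family of non-split extensions}\label{sec:family}

In this section $G=\Gal(L/K)$ is as in Theorem~\ref{thmB}. We construct additive characters which factor through open subgroups of $G$, and for which any given finite set of split primes is non-degenerate. Functions on $G$ are also regarded as functions on $\G_K$.

\subsection{Cocycles with values in the Iwasawa algebra}
Put $\varLambda=\Z_p[[X]]$. A homomorphism $\lambda:G\to\Z_p$ defines a character $\Psi=(1+X)^\lambda:G\to\varLambda^\times$. We denote by $Z^1(G,\Psi)$ the $\varLambda$-module of maps $c:G\to\varLambda$ satisfying $c(xy)=c(x)+\Psi(x)c(y)$. The reduction of such a cocycle modulo $X$ is a homomorphism $G\to\Z_p$. The following lemma is the usual count from Fox calculus.

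\begin{lemma}\label{lem-fox}
For every $\lambda\in\Hom(G,\Z_p)$, the image of the reduction map $Z^1(G,\Psi)\to\Hom(G,\Z_p)$ has $\Z_p$-rank at least $2$.
\end{lemma}

\begin{proof}
A cocycle is the same thing as a lift of $\lambda$ to a homomorphism $G\to\varLambda\rtimes\Z_p$, where $1\in\Z_p$ acts by $1+X$. The target is a metabelian pro-$p$ group, so we may assume that $G$ itself has a presentation with $n$ generators and $m\leqslant n-2$ relators.

On the free pro-$p$ group, a cocycle is determined by its values at the generators, and these can be chosen arbitrarily. It descends to $G$ exactly when it vanishes at the relators. Thus $Z=Z^1(G,\Psi)$ is the kernel of a $\varLambda$-linear map $\varLambda^n\to\varLambda^m$, and has rank at least $n-m$. As $\varLambda^m$ has no $X$-torsion, $Z\cap X\varLambda^n=XZ$. Therefore $Z/XZ$ injects into $\Hom(G,\Z_p)$. Localising at the prime ideal $(X)$ shows that the $\Z_p$-rank of $Z/XZ$ equals the $\varLambda$-rank of $Z$.
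\end{proof}

Let $P\subset\G_K$ be the absolute Galois group of the Galois closure of $K$ over $\Q$. For a function $f$ on $P$ and $\tau\in\G_\Q$ we again write $f^\tau(x)=f(\tau x\tau^{-1})$. The subspace
\[
H_\tau=\{\eta\in\Hom(G,\Q_p)\mid \eta^\tau=\eta\text{ on }P\}
\]
only depends on the class of $\tau$ in the finite group $\G_\Q/P$. The space $\Hom(G,\Q_p)$ is non-zero, and is not a finite union of proper subspaces. We can therefore fix a surjective homomorphism $\lambda:G\to\Z_p$ lying outside every proper $H_\tau$. In other words, for all $\tau\in\G_\Q$,
\begin{equation}\label{eq-generic}
\lambda^\tau=\lambda\text{ on }P\quad\Longrightarrow\quad\eta^\tau=\eta\text{ on }P\text{ for all }\eta\in\Hom(G,\Z_p).
\end{equation}
Put $\Psi=(1+X)^\lambda$. By Lemma~\ref{lem-fox} we can also fix $c\in Z^1(G,\Psi)$ such that $\eta=(c\bmod X)$ and $\lambda$ are linearly independent.

For a $p$-power root of unity $\zeta$, let $\chi_\zeta=\zeta^\lambda$ and $c_\zeta$ be the specialisations of $\Psi$ and $c$ at $X=\zeta-1$. Let $M_\zeta$ be the Galois closure over $\Q$ of the extension of $K$ cut out by $\chi_\zeta$. The restriction $\xi_\zeta$ of $c_\zeta$ to $\G_{M_\zeta}\subset P$ is an additive character of $M_\zeta$. The cocycle relation gives
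\begin{equation}\label{eq-eigen}
\xi_\zeta^\tau=\chi_\zeta(\tau)\,\xi_\zeta\qquad\text{for all }\tau\in\G_K.
\end{equation}

\subsection{Non-vanishing of sums of Galois conjugates}

\begin{prop}\label{prop-key}
Let $R$ be a finite subset of $\G_\Q$ containing $1$. Then $\sum_{\tau\in R}\xi_\zeta^\tau\neq0$ for all but finitely many $\zeta$.
\end{prop}

\begin{proof}
Let $R_0$ be the set of $\tau\in R$ such that $\lambda^\tau=\lambda$ on $P$. It contains $1$. For $\tau\in R_0$ the function $c^\tau$ is a cocycle of $P$ for the character $\Psi$, hence so is $C=\sum_{\tau\in R_0}c^\tau$. By \eqref{eq-generic} we have $C\equiv\#R_0\cdot\eta\pmod X$.

As $P$ is open in $\G_K$, the restrictions of $\eta$ and $\lambda$ to $P$ are still linearly independent. Choose $x,y\in P$ with $\eta(x)\lambda(y)\ne\eta(y)\lambda(x)$, and consider
\[
B=C(x)\bigl(\Psi(y)-1\bigr)-C(y)\bigl(\Psi(x)-1\bigr)\in\varLambda.
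\]
Since $\Psi\equiv1+\lambda X\pmod{X^2}$, we find
\[
B\equiv\#R_0\cdot\bigl(\eta(x)\lambda(y)-\eta(y)\lambda(x)\bigr)X\pmod{X^2}.
\]
Thus $B\neq0$. By the Weierstrass Preparation Theorem, $B(\zeta-1)\ne0$ for all but finitely many $\zeta$. Moreover, if the order of $\zeta$ is large enough, then $\zeta^{\lambda^\tau}\neq\zeta^\lambda$ as characters of $P$ for every $\tau\in R\setminus R_0$.

Let $\zeta$ satisfy both conditions, and suppose that $\sum_{\tau\in R}\xi_\zeta^\tau=0$. For $u\in P$, formula \eqref{eq-eigen} gives
\[
(\xi_\zeta^\tau)^u=\bigl(\xi_\zeta^{\tau u\tau^{-1}}\bigr)^\tau=\zeta^{\lambda^\tau(u)}\,\xi_\zeta^\tau.
\]
So $\xi_\zeta^\tau$ lies in the $\zeta^{\lambda^\tau}$-eigenspace for the action of $P$. Projecting to the $\zeta^\lambda$-eigenspace, we obtain $\sum_{\tau\in R_0}\xi_\zeta^\tau=0$.

This says that the specialisation $C_\zeta$ of $C$ at $X=\zeta-1$ vanishes on $\G_{M_\zeta}$. It is therefore inflated from the finite group $P/\G_{M_\zeta}$. Its values lie in a field of characteristic $0$, so it is a coboundary, that is, a constant multiple of $\chi_\zeta-1$. This implies $B(\zeta-1)=0$, a contradiction.
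\end{proof}

\begin{cor}\label{cor-nondeg}
Let $\gq\nmid p$ be a prime of $\bar\Q$, with decomposition group $\cD\subset\G_\Q$. Suppose that $\lambda$ vanishes on $\cD\cap\G_K$. Then, for all but finitely many $\zeta$, the prime $w$ of $M_\zeta$ below $\gq$ is not degenerate for $\xi_\zeta$.
\end{cor}

\begin{proof}
Let $R\subset\cD$ be a set of representatives of $(\cD\cap\G_K)\backslash\cD$ containing $1$. It is finite and does not depend on $\zeta$. Put $D'_w=D_w\cap\Gal(M_\zeta/K)$. This group is the image of $\cD\cap\G_K$, and $R$ maps bijectively onto $D_w'\backslash D_w$. By \eqref{eq-eigen} and the hypothesis, $D'_w$ fixes $\xi_\zeta$. Hence
\[
\sum_{\tau\in D_w}\xi_\zeta^\tau=\#D'_w\cdot\sum_{\tau\in R}\xi_\zeta^\tau,
\]
and Proposition~\ref{prop-key} applies.
\end{proof}

\section{The fibres of the Artin map}

In this section we prove Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmD}. We keep the notation of \S\ref{sec:family}.

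\subsection{The uniform bound}

\begin{proof}[\bf Proof of Theorem~\ref{thmB}]
Let $q_1,\dots,q_t$ be distinct elements of $\Sigma_g(L/K)$. For each $i$ choose a prime $\gq_i$ of $\bar\Q$ above $q_i$ at which $L/K$ is unramified, with Frobenius element equal to $g$. Let $M$ be a finite extension of $K$, and let $w_i$ be the prime of $M$ below $\gq_i$. A Frobenius element of $\G_M$ at $\gq_i$ then maps to $g^{f_i}\in G$, where $f_i$ is the residue degree of $w_i$ over $K$.

Suppose first that $\theta(g)\ne0$ for some $\theta\in\Hom(G,\Z_p)$, so that $g$ has infinite order. Let $M$ be the Galois closure of $K$, and let $\xi$ be the restriction of $\theta$ to $\G_M$. Then $\xi(\Frob_{w_i})=f_i\,\theta(g)\neq0$, so no $w_i$ is degenerate. Proposition~\ref{prop-count} with $\chi=1$ gives $t\leqslant d(d-1)+1$.

Suppose now that every homomorphism $G\to\Z_p$ vanishes at $g$. In particular $\lambda(g)=0$, so each $\gq_i$ satisfies the hypothesis of Corollary~\ref{cor-nondeg}. We can thus choose a single $\zeta$ such that none of the primes $w_1,\dots,w_t$ of $M=M_\zeta$ is degenerate for $\xi_\zeta$. As $\chi_\zeta(g)=1$, we have
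\[
\xi_\zeta(\Frob_{w_i})=c_\zeta(g^{f_i})=f_i\,c_\zeta(g).
\]
These values span a $\bar\Q$-vector space of dimension at most $1$. They all vanish if $g$ has finite order, because $c_\zeta$ is a homomorphism on $\ker(\chi_\zeta)$. In view of \eqref{eq-eigen}, Proposition~\ref{prop-count} gives $t\leqslant d(d-1)+1$ in general, and $t\leqslant d(d-1)$ if $g$ has finite order.

Finally, $K$ has two independent $\Z_p$-extensions, so $d\geqslant 2$. Counting also the primes above $p$, at most $d(d^2-d+2)\leqslant d^3$ primes of $K$ have the class of $g$ as their Frobenius class.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmA}]
The group $\Gal(L/K)$ has a free quotient $\Gal(L'/K)$ of rank $2$, and $\Sigma(L/K)\subset\Sigma(L'/K)$. Apply Theorem~\ref{thmB}(i) to $L'/K$ with $g=1$.
\end{proof}

For a non-empty finite set $S$ of primes of $K$, let $K_S$ be the maximal pro-$p$ extension of $K$ unramified outside $S$. By a theorem of Shafarevich (see \cite[(10.7.7)]{NSW}), $\Gal(K_S/K)$ has deficiency at least
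\begin{equation}\label{eq-shaf}
1-r_1-r_2+\sum_{v\in S,\ v\mid p}[K_v:\Q_p].
\end{equation}

\begin{cor}\label{cor-GS}\
\begin{enumerate}
\item If $\sum_{v\in S,\,v\mid p}[K_v:\Q_p]>r_1+r_2$, then each conjugacy class of $\Gal(K_S/K)$ is the Frobenius class of at most $d^3$ primes.
\item Let $L/K$ be any Galois extension in which infinitely many primes split completely. Then no open subgroup of $\Gal(L/K)$ has a pro-$p$ quotient of deficiency at least $2$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from \eqref{eq-shaf} and Theorem~\ref{thmB}. For (ii), apply Theorem~\ref{thmB} over the fixed field $K'$ of the open subgroup, noting that infinitely many primes of $K'$ split completely in $L$.
\end{proof}

\subsection{The optimal bound}
Under (S), Proposition~\ref{prop-count} can be replaced by a dimension count. The way (S) is applied to numbers with disjoint supports is the same as in \cite[Lemma~3.2]{shimizu}.

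\begin{proof}[\bf Proof of Theorem~\ref{thmD}]
(i) Let $q_1,\dots,q_t$ be distinct elements of $\Sigma(L/K)$. Choose $\zeta\neq1$ and primes $w_1,\dots,w_t$ of $M=M_\zeta$ as in the proof of Theorem~\ref{thmB} with $g=1$. Put $\chi=\chi_\zeta$, a non-trivial character of $\Gal(M/K)$ which is trivial at the infinite places.

Hypothesis (S) implies Leopoldt's conjecture for $M$. Indeed, let $\varepsilon_1,\dots,\varepsilon_e$ be fundamental units. Each $e\times e$ minor of $(\log_p\sigma\varepsilon_i)_{i,\sigma}$ is the value at $(\log_p\varepsilon_j)_j$ of a polynomial with integer coefficients. The value of the same polynomial at $(\log|\varepsilon_j|)_j$ is the corresponding minor of $(\log|\sigma\varepsilon_i|)_{i,\sigma}$. So one of these polynomials is non-zero, and by (S) so is its value at $(\log_p\varepsilon_j)_j$.

The equivariant map
\[
\C_p[\cG]\to\Hom(\mathcal O_M^\times,\C_p),\qquad a\mapsto\Bigl(\varepsilon\mapsto\sum_\sigma a_\sigma\log_p\sigma\varepsilon\Bigr)
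\]
is therefore surjective. For the right action of $\Gal(M/K)$, the $\chi$-eigenspace of the source has dimension $d$. By the Dirichlet--Herbrand Theorem, that of the target has dimension $r_1+r_2$. Hence the $\chi$-eigenspace $V_0$ of the kernel has dimension $r_2$. Define
\[
V_i=\{a\in V_{i-1}\mid\langle a,w_i\rangle=0\}\qquad(1\leqslant i\leqslant t).
\]

The count in the proof of Lemma~\ref{lem-fox} shows that the cocycles $G\to\C_p$ for the character $\chi$ form a space of dimension at least $r$. Those vanishing on $\G_M$ are coboundaries, which form a line. The restrictions of these cocycles to $\G_M$ are $\chi$-eigenvectors, and they vanish at every $\Frob_{w_i}$. By Lemma~\ref{lem-coeff} and \eqref{eq-frob} we deduce that
\[
\dim V_t\geqslant r-1\qquad\text{and}\qquad a(\xi_\zeta)\in V_t.
\]
It thus suffices to prove that $V_i\ne V_{i-1}$ for each $i$, as this gives $r-1\leqslant r_2-t$.

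Let $A\subset M^\times$ be the group generated by $\mathcal O_M^\times$ and by the conjugates of $\pi_{w_1},\dots,\pi_{w_{i-1}}$, and put $E=\bar\Q(\log_pA)$. The space $V_{i-1}$ is defined by linear equations over $E$, so it has a basis in $E[\cG]$. Let $\sigma_1,\dots,\sigma_k$ represent $\cG/D_{w_i}$. The elements $\sigma_j\pi_{w_i}$ are supported at distinct primes above $q_i$, at which all elements of $A$ are units. By (S), their logarithms are algebraically independent over $E$. For $a\in E[\cG]$ we have
\[
h\,\langle a,w_i\rangle\in\sum_{j=1}^k\Bigl(\sum_{\tau\in D_{w_i}}a_{\sigma_j\tau}\Bigr)\log_p(\sigma_j\pi_{w_i})+E,
\]
because $\tau\pi_{w_i}/\pi_{w_i}$ is a unit for $\tau\in D_{w_i}$. For such $a$, the equality $\langle a,w_i\rangle=0$ therefore implies $a\cdot w_i=0$.

If $V_i=V_{i-1}$, then $a\cdot w_i=0$ holds on a basis of $V_{i-1}$, hence also for $a=a(\xi_\zeta)$. By \eqref{eq-deg} this contradicts the non-degeneracy of $w_i$.

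(ii) Let $S$ be the set of primes above $p$, so that $F=\Gal(K_S/K)$ is free of rank $r_2+1$. By Chebotarev's Density Theorem there are $r_2+1-r$ primes outside $S$, with distinct residue characteristics, whose Frobenius elements are linearly independent in the Frattini quotient of $F$. These elements are part of a basis of $F$. The quotient of $F$ by the closed normal subgroup they generate is free of rank $r$, and it cuts out the required field.
\end{proof}

\section{Nilpotent extensions with infinitely many split primes}

In this section we prove Theorem~\ref{thmC}. Fix $r,s\geqslant1$, choose $k$ with $k(p-1)>s$, and put $m=p^k-1$. Let $K_0$ be an imaginary abelian field with at least $r$ complex places. Let $K_1$ be its compositum with a cyclic field of degree $m$ which is linearly disjoint from $K_0$. Then $K_1$ is abelian over $\Q$, and $\Delta=\Gal(K_1/K_0)$ is cyclic of order $m$. We denote by $\cP$ the Galois group of the maximal pro-$p$ extension $\Omega$ of $K_1$ unramified outside $p$.

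\subsection{The unipotent completion of \texorpdfstring{$\cP$}{P}}
We identify a nilpotent Lie algebra $\gn$ over $\Q_p$ with a group $\exp(\gn)$ by means of the Campbell--Hausdorff formula. Given a finite presentation of $\cP$, let $\gf$ be the free $s$-step nilpotent Lie algebra over $\Q_p$ on the generators. Let $\gn$ be the quotient of $\gf$ by the ideal generated by the logarithms of the relators.

The homomorphism $\cP\to\exp(\gn)$ has compact open image. It is universal among homomorphisms from $\cP$ to $s$-step unipotent groups over $\Q_p$. In particular automorphisms of $\cP$ act on $\gn$, and $\gn/[\gn,\gn]=\cP^{\mathrm{ab}}\otimes\Q_p$. The next lemma is an instance of a well-known argument of Stallings \cite{stallings}.

\begin{lemma}\label{lem-free}
The Lie algebra $\gn$ is free $s$-step nilpotent, and $\gn/[\gn,\gn]\simeq\Q_p[\Delta]^{r_2(K_0)}\oplus\Q_p$ as a $\Delta$-module.
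\end{lemma}

\begin{proof}
Leopoldt's conjecture holds for the abelian field $K_1$ by \cite{brumer}. The second assertion then follows from Class Field Theory and the Dirichlet--Herbrand Theorem. In particular $\gn/[\gn,\gn]$ has dimension $n=r_2(K_1)+1$.

By \eqref{eq-shaf}, $\cP$ has a presentation with $N$ generators and at most $N-n$ relators. Comparing dimensions shows that the logarithms of the relators are linearly independent modulo $[\gf,\gf]$. They are therefore part of a free generating set of $\gf$, and the quotient $\gn$ is free.
\end{proof}

\subsection{An automorphism without fixed points}

\begin{lemma}\label{lem-digits}
A sum of at least one and at most $s$ powers of $p$ is not divisible by $m$.
\end{lemma}

\begin{proof}
Reduce the exponents modulo $k$, and repeatedly replace $p$ equal terms $p^i$ by the single term $p^{(i+1)\bmod k}$. This does not change the sum modulo $m$ or increase the number of terms. We end with $\sum_{i<k}n_ip^i$, where $0\leqslant n_i\leqslant p-1$ and $1\leqslant\sum_i n_i<k(p-1)$. This integer lies strictly between $0$ and $m$.
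\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmC}]
As $p\nmid m$, a generator of $\Delta$ lifts to an element $\delta\in\Gal(\Omega/K_0)$ of order $m$. It acts semi-simply on $\gn$. Choose a $\delta$-stable complement $V$ of $[\gn,\gn]$ and a primitive $m$-th root of unity $\omega\in\bar\Q_p$.

The conjugates of $\omega$ over $\Q_p$ are the $\omega^{p^i}$. So there is a $\delta$-stable decomposition $V=V'\oplus V''$ over $\Q_p$, in which $V'$ carries exactly these eigenvalues. By Lemma~\ref{lem-free}, $\dim V'\geqslant r_2(K_0)\geqslant r$, and the quotient $\gn'$ of $\gn$ by the ideal generated by $V''$ is the free $s$-step nilpotent Lie algebra on $V'$. The eigenvalues of $\delta$ on $\gn'$ are products of at least one and at most $s$ of the $\omega^{p^i}$. By Lemma~\ref{lem-digits} none of them equals $1$.

Let $\cN$ be the image of $\cP$ in $\exp(\gn')$, and let $L_1/K_1$ be the corresponding extension. Then $L_1/K_0$ is Galois, with group $\cN\rtimes\langle\delta\rangle$. Let $x\in\cN$. Since $x$ acts trivially on the graded pieces of the lower central series, $x\delta$ has the same eigenvalues on $\gn'$ as $\delta$. The element $(x\delta)^m$ lies in $\cN$ and commutes with $x\delta$, so its logarithm is zero. Thus $(x\delta)^m=1$.

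By Chebotarev's Density Theorem, infinitely many primes $u\nmid p$ of $K_0$ are unramified in $K_1$ and have the image of $\delta$ as their Frobenius element in $\Delta$. The Frobenius elements in $\cN$ of the prime of $K_1$ above such a $u$ have the form $(x\delta)^m$. So this prime splits completely in $L_1$.

Finally, choose a surjection from $\gn'$ onto the free $s$-step nilpotent Lie algebra $\gf_r$ on generators $e_1,\dots,e_r$. Let $L\subset L_1$ be the field cut out by $\cN\to\exp(\gf_r)$. The group $\Gal(L/K_1)$ is compact and open in $\exp(\gf_r)$, so it contains all the $\exp(p^je_i)$ for some large $j$. Free nilpotent pro-$p$ groups are torsion-free, hence embed in their unipotent completions. These $r$ elements therefore generate an open subgroup which is free $s$-step nilpotent of rank $r$. Its fixed field $K$ is a number field, and $L/K$ has the required properties.
\end{proof}

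\begin{rem}
The condition \eqref{eq-generic} on $\lambda$ cannot be dropped: a non-torsion $\varLambda$-adic class for a single $\lambda$ is compatible with infinitely many split primes. Let $K$ be a cyclic quartic extension of an imaginary quadratic field $k_0$, with intermediate field $k_1$, and let $\epsilon$ be the quadratic character of $K/k_1$. By Class Field Theory there is a non-zero $\lambda:\G_{k_1}\to\Z_p$ on which $\Gal(k_1/k_0)$ acts by $-1$. By the global Euler characteristic formula there is a cocycle $c$ of $\G_{k_1}$ for $\epsilon\cdot(1+X)^\lambda$, unramified outside $p$, whose class is not $\varLambda$-torsion. Its restriction to $\G_K$ is still non-torsion.

Let $u\nmid p$ be a prime of $k_0$ which is inert in $K$. The associated representation sends the Frobenius element at the prime of $k_1$ above $u$ to a matrix $\left(\begin{smallmatrix}-1&*\\0&1\end{smallmatrix}\right)$, whose square is the identity. Hence the prime of $K$ above $u$ splits completely in the metabelian extension cut out by this representation.
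\end{rem}

\end{document}
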